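# Long-range antialigning forces: a second-moment criterion, a Mermin–Wagner theorem, and uniqueness in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup and Crawford showed that an antiferromagnetic coupling $\lambda|x|^{-s}$, with $d<s\le d+2$, destroys the spontaneous magnetization of any smooth, rotation-invariant, finite-range model of continuous spins. We prove this for merely continuous interactions and for every regular coupling with infinite second moment. For power laws we also strengthen the conclusion. In $d\ge2$ we bound the magnetization in a small field. In $d=2$ all Gibbs measures are rotation invariant for every $s>2$. In $d=1$ the Gibbs measure is unique for every $s>1$, also for Ising spins. An example shows that some regularity of the coupling is necessary.

## 1. Introduction

### 1.1 The model

The spins $\sigma_x\in S^{n-1}$, $x\in\mathbb Z^d$, have the uniform a priori law $\nu$. Put $\Lambda_N=[-N,N]^d\cap\mathbb Z^d$ and $(\tau_x\sigma)_y=\sigma_{x+y}$. The formal Hamiltonian is

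$$H(\sigma)=\sum_x\Phi(\tau_x\sigma)+\frac12\sum_{x,y}K(x-y)\,\sigma_x\cdot\sigma_y .$$

Throughout, $\Phi$ is bounded and measurable and depends only on the spins in $\Lambda_r$. The kernel $K$ is even and absolutely summable, with $K(0)=0$. Positive values of $K$ are antialigning.

Gibbs measures are defined by the weight $\exp(-\beta H+h\sum_x\sigma_x\cdot e_1)$. Here $\beta\in(0,\infty)$ is arbitrary, and $h=0$ unless stated otherwise. Let $f(h)$ be the pressure and $m(h)$ its right derivative. The spontaneous magnetization is $m_\star=m(0)$.

### 1.2 Previous results

**Magnetization.** Biskup and Crawford [BC, Theorem 2.2] state that $m_\star=0$ when $n\ge2$, $\Phi$ is $C^2$ and $SO(n)$-invariant, $K\ge0$, and $K(x)\asymp|x|^{-s}$ at infinity with $d<s\le d+2$. This extends work of van Enter [vE] and the Ising result of Biskup, Chayes and Kivelson [BCK]. To my knowledge it has not been improved.

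Their proof also uses the estimate [BC, (5.6)], which forces $K(x+e)/K(x)\to1$ for unit lattice vectors $e$. This estimate does not follow from $K(x)\asymp|x|^{-s}$; see Theorem 5 below.

In [BC, Remarks 2.4(1),(2)] they conjecture that continuity of $\Phi$ suffices, and they ask for a sharp summability condition on $K$.

**Two dimensions.** The known Mermin–Wagner theorems [FP, BPK, ISV] involve only $|K|$. For power laws they give rotation invariance when $s\ge4$. The antialigning case $2<s<4$ is posed as a question in [BC, Remark 2.4(4)].

**One dimension.** Uniqueness is classical when $\sum|x||K(x)|<\infty$, which for power laws means $s>2$ [R, BLP]. For slower decay, Kerimov [K] obtained uniqueness results for two-valued spins with a purely antiferromagnetic convex potential. In the presence of a competing short-range interaction, uniqueness for $1<s<2$ is a question in [BC, Remark 2.4(4)]. Giuliani, Lebowitz and Lieb [GLL] conjectured it for the corresponding Ising chain.

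### 1.3 New results

Call a kernel $K_0\ge0$ *regular* if one of the following holds.

- **(a)** $K_0(x)>0$ for large $|x|$, and $K_0(x+e)/K_0(x)\to1$ as $|x|\to\infty$ for each unit lattice vector $e$.
- **(b)** For $x\neq0$, $K_0(x)$ is a nonincreasing function of $|x|$.

In Theorems 1–3 we assume:

> **(A)** $n\ge2$, $\Phi$ is continuous and $SO(n)$-invariant, and $K=K_0+K_1$, where $K_1$ has arbitrary sign and $\sum_x|x|^2|K_1(x)|<\infty$.

**Theorem 1.** *Let $d\ge1$ and assume (A). Suppose that $K_0\ge0$ is regular and*

$$\sum_x|x|^2K_0(x)=\infty .$$

*Then $E_\mu\sigma_0=0$ for every translation-invariant Gibbs measure $\mu$, and $m_\star=0$. Under every Gibbs measure, $|\Lambda_N|^{-1}\sum_{x\in\Lambda_N}\sigma_x\to0$ almost surely.*

For example, this covers $K_0(x)=|x|^{-d-2}/\log(2+|x|)$.

Within class (A), the moment condition cannot be weakened when $d\ge3$. If it fails, then $K_1=-K_0$ is allowed, and the nearest-neighbour ferromagnet orders [FSS]. We do not settle the finer question of whether order survives when $K_1=0$ and $s>d+2$.

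**Theorem 2.** *Let $d\ge2$ and assume (A) with $K_0(x)=\lambda|x|^{-s}$, $\lambda>0$. There is $C<\infty$ such that, for $0<h\le\frac12$,*

$$m(h)\le\begin{cases}C\,h^{(d+2-s)/(s-d+2)},& d<s<d+2,\\ C\,(\log(1/h))^{-1/2},& s=d+2.\end{cases}$$

**Theorem 3.** *Let $d=2$ and assume (A) with $K_0(x)=\lambda|x|^{-s}$, $\lambda>0$, and any $s>2$. Then every Gibbs measure, translation invariant or not, is $SO(n)$-invariant.*

**Theorem 4.** *Let $d=1$ and $n\ge1$, and allow $\nu$ to be any compactly supported probability measure on $\mathbb R^n$. No symmetry or continuity of $\Phi$ is assumed. Suppose that $\sum_x|K(x)|\log(2+|x|)<\infty$ and that, for some $C$,*

$$\sum_{x,y}|x-y|K(x-y)F_xF_y\ge-C\sum_xF_x^2\tag{1}$$

*for all finitely supported real $F$. Then the Gibbs measure is unique.*

*These hypotheses hold for $K(x)=\lambda|x|^{-s}+K_1(x)$ whenever $\lambda\ge0$, $s>1$ and $\sum|x||K_1(x)|<\infty$.*

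**Theorem 5.** *Let $d=1$, $n\ge2$ and $1<s<3/2$. There are an $O(n)$-invariant polynomial $\Phi$ and a kernel with $c|x|^{-s}\le K(x)\le C|x|^{-s}$ for $x\ne0$, where $c>0$, such that $m_\star>0$ for all large $\beta$.*

Thus regularity cannot be dropped from Theorem 1, and [BC, Theorem 2.2] needs such a hypothesis as well. Theorems 1 and 4 cover all the kernels to which the proof in [BC] applies.

**Method.** We use the relative entropy method of Fröhlich and Pfister [FP], with opposite rotations as in [vE, BC]. Nonsmooth interactions are handled by the percolation expansion of Ioffe, Shlosman and Velenik [ISV]. In $d=1$ we use the classical device of exchanging two replicas.

The main new step is to make the deformation random, with a law that turns its long-range cost into an almost negative definite quadratic form. The divergent part of the cost then has a favourable sign.

## 2. Standard facts

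We write $\operatorname{Ent}(\cdot|\cdot)$ for relative entropy. It is nonnegative, decreases under taking marginals, and is lower semicontinuous under weak convergence. The symbol $\mathbf E$ denotes averaging over auxiliary randomness. Constants $c,C>0$ do not depend on the scales $L,N,R$ unless indicated.

We use the following facts from [G, Chapters 4, 5, 7, 15, 16].

**(F1)** Gibbs measures exist, and each is a mixture of extremal ones. Distinct extremal Gibbs measures are mutually singular.

**(F2)** For each $h\ge0$, some translation-invariant Gibbs measure has $E\sigma_0\cdot e_1=m(h)$.

**(F3)** Translation-invariant Gibbs measures minimize $\beta\,\mathrm{en}(\mu)+\mathrm{ent}(\mu)$ among translation-invariant measures. Here $\mathrm{en}$ is the energy per site and $\mathrm{ent}$ is the relative entropy per site with respect to $\nu^{\mathbb Z^d}$. In $d=1$,
$$\mathrm{ent}(\mu)=\sup_RR^{-1}\operatorname{Ent}(\mu_{[1,R]}|\nu^R).$$

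We also use the following observation, as in [BC, Corollary 2.3].

**(F4)** If $m_\star=0$, block averages tend to zero almost surely under every Gibbs measure.

Indeed, for a unit vector $e$, the quantity $|\Lambda_N|^{-1}\log E\exp(h\sum_{x\in\Lambda_N}\sigma_x\cdot e)$ tends to $f(h)-f(0)=o(h)$. The exponential Chebyshev inequality and Borel–Cantelli give (F4).

Finally, let $T$ act on finitely many spins by bijections that preserve the a priori measure. Write $(\mu\circ T)(A)=\mu(TA)$. For a Gibbs measure $\mu$, the DLR equations give $d(\mu\circ T)/d\mu=e^{-\beta(H\circ T-H)}$. Hence

$$\operatorname{Ent}(\mu|\mu\circ T)=\beta E_\mu[H\circ T-H].\tag{2}$$

## 3. One dimension: proof of Theorem 4

Let $\mu,\mu'$ be extremal Gibbs measures. Then $M=\mu\otimes\mu'$ is a Gibbs measure for $H(\sigma)+H(\sigma')$. For a finite interval $I$, let $T_I$ exchange $\sigma_x$ and $\sigma'_x$ for all $x\in I$. Put $u_x=\sigma_x-\sigma'_x$.

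If exactly one of $x,y$ lies in $I$, the exchange changes $\sigma_x\cdot\sigma_y+\sigma'_x\cdot\sigma'_y$ by $-u_x\cdot u_y$. Otherwise this expression is unchanged. At most $4r$ of the terms $\Phi(\tau_x\sigma)+\Phi(\tau_x\sigma')$ change. By (2),

$$S(I):=\operatorname{Ent}(M|M\circ T_I)\le C-\frac\beta2\sum_{x,y}K(x-y)\,|1_I(x)-1_I(y)|\,E_M[u_x\cdot u_y].\tag{3}$$

**A random interval.** Choose $(a,b)$ with probability density $\pi^{-1}\sin(b-a)$ on $-\frac\pi2<a<b<\frac\pi2$. For $L\ge1$, put
$$\phi_x=\arctan(x/L),\qquad I_L=\{x\in\mathbb Z:a<\phi_x<b\}.$$
The interval $I_L$ is finite.

For $-\frac\pi2<p<q<\frac\pi2$, the probability that exactly one of $p,q$ lies in $(a,b)$ is

$$\frac1\pi\int_p^q[\cos(b-p)+\sin b]\,db+\frac1\pi\int_p^q[\cos(q-a)-\sin a]\,da=\frac2\pi\sin(q-p).$$

Therefore

$$\mathbf E|1_{I_L}(x)-1_{I_L}(y)|=\frac2\pi|x-y|\,w_xw_y,\qquad w_x=\Big(\frac L{L^2+x^2}\Big)^{1/2}.$$

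We have $\sum_xw_xw_{x+v}\le C_L\log(2+|v|)/(1+|v|)$. The logarithmic moment assumption therefore lets us average (3) term by term. It also lets us apply (1), by truncation, to each component of $w_xu_x$. Since $u$ is bounded and $\sum_xw_x^2\le\pi+1$, we obtain

$$\sup_{L\ge1}\mathbf E\,S(I_L)<\infty .$$

**Conclusion.** On the event $\{a<0<b\}$, which has positive probability, $I_L\uparrow\mathbb Z$ as $L\to\infty$. On this event $M\circ T_{I_L}$ converges weakly to $\mu'\otimes\mu$. Since $S\ge0$, Fatou's lemma and lower semicontinuity give
$$\operatorname{Ent}(\mu\otimes\mu'\,|\,\mu'\otimes\mu)<\infty.$$
Thus $\mu\ll\mu'$. By (F1), $\mu=\mu'$, and the Gibbs measure is unique.

**Power laws.** For $s>1$ and $x\neq0$,
$$|x|^{1-s}=\frac1{\Gamma(s-1)}\int_0^\infty t^{s-2}e^{-t|x|}\,dt.$$
The integral over $t\le1$ defines a positive definite function on $\mathbb Z$. So $|x|K(x)$ is a positive definite function plus an absolutely summable one. This gives (1). ∎

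## 4. An entropy inequality for continuous interactions

Assume (A), and let $\mu$ be any Gibbs measure at field $h\ge0$. Let $\mathsf R^\alpha$ be the rotation by angle $\alpha$ in the $(e_1,e_2)$-plane. From now on, $u_x$ denotes the projection of $\sigma_x$ onto that plane.

### 4.1 Clusters

Put $\varepsilon=1/(2|\Lambda_{2r}|)$. By Stone–Weierstrass, averaging over $SO(n)$, and adding a constant, there is an $SO(n)$-invariant polynomial $\Psi$ in the spins of $\Lambda_r$ such that

$$0\le V_x:=\beta(\Psi-\Phi)(\tau_x\sigma)\le\varepsilon .$$

Given $\sigma\sim\mu$, declare each site $x$ *open*, independently, with probability $1-e^{-V_x}\le\varepsilon$. Let $\omega$ record the open sites. Let $P$ be the law of $(\sigma,\omega)$, with expectation $E$.

Link two sites if both lie in $x+\Lambda_r$ for some open $x$. The connected components are called *clusters*.

If the cluster of $y$ leaves $y+\Lambda_{2r\ell}$, there is a self-avoiding sequence of $\ell$ open sites that starts in $y+\Lambda_r$ and has steps in $\Lambda_{2r}$. This has probability at most $(|\Lambda_{2r}|\varepsilon)^\ell=2^{-\ell}$.

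Let $z_x$ be the lexicographically first site in the cluster of $x$, and put $\xi_x=z_x-x$. The variables $|\xi_x|$ have exponential tails, uniformly in $x$, $\mu$ and $h$. If $\mu$ is translation invariant, the field $(\sigma_x,\xi_x)$ is stationary.

For finitely supported $\theta:\mathbb Z^d\to\mathbb R$, let $T_\theta$ replace each $\sigma_x$ by $\mathsf R^{\theta(z_x)}\sigma_x$ and leave $\omega$ unchanged. Define

$$S(\theta)=\operatorname{Ent}(P|P\circ T_\theta)+\operatorname{Ent}(P|P\circ T_{-\theta})\ge0 .$$

### 4.2 The inequality

**Lemma 6.** *Let $X:\mathbb Z^d\to\mathbb R^p$ be finitely supported, and let $\gamma$ be a standard Gaussian vector in $\mathbb R^p$. Put $D_{xy}=1-e^{-|X(z_x)-X(z_y)|^2}$. Then*

$$\begin{aligned}\mathbf E\,S(\sqrt2\,\gamma\cdot X)\le{}& C\sum_{x-y\in\Lambda_r}ED_{xy}-\beta\sum_{x,y}K(x-y)E[D_{xy}\,u_x\cdot u_y]\\&+2h\sum_xE\big[(1-e^{-|X(z_x)|^2})\,\sigma_x\cdot e_1\big],\end{aligned}\tag{4}$$

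*where $C$ does not depend on $X$, $\mu$ or $h$.*

*Proof.* Let $\mathcal H$ be the formal sum $\beta H-h\sum_x\sigma_x\cdot e_1$ with $\Phi$ replaced by $\Psi$. Put $\Delta_\theta=\mathcal H\circ T_\theta-\mathcal H$.

Let $U$ be the union of the clusters that meet the support of $\theta$. Only spins in $U$ move. Hence $|\Delta_\theta|$ is at most a constant times $|U|$, which is integrable.

We claim that $d(P\circ T_\theta)/dP=e^{-\Delta_\theta}$. Partition the probability space according to the list of clusters forming $U$. There are countably many cells. Each is determined by $\omega$ on $U+\Lambda_r$, and on each cell $T_\theta$ is a fixed sitewise rotation.

Fix a cell, and hence $U$. Condition on the spins outside $U$ and on $\omega$ outside $U+\Lambda_r$. The remaining variables have density proportional to

$$e^{-\mathcal H}\prod_{x\in U+\Lambda_r,\ x\text{ open}}(e^{V_x}-1),$$

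where only terms meeting $U$ are kept in $\mathcal H$. On the cell, each box $x+\Lambda_r$ with $x$ open is rotated rigidly. So the product is invariant, and the claim follows. In particular,
$$S(\theta)=E[\Delta_\theta+\Delta_{-\theta}].$$

Let $\vartheta_{xy}\in[-\pi,\pi]$ be congruent to $\theta(z_y)-\theta(z_x)$ modulo $2\pi$. There are three contributions to $\Delta_\theta+\Delta_{-\theta}$.

- The pair interaction contributes exactly $-\beta\sum_{x,y}K(x-y)(1-\cos\vartheta_{xy})\,u_x\cdot u_y$.
- The field contributes exactly $2h\sum_x(1-\cos\theta(z_x))\,\sigma_x\cdot e_1$.
- In $\Psi\circ\tau_x$, rotation invariance lets us rotate $\sigma_y$ by $\pm\vartheta_{xy}$ instead of $\pm\theta(z_y)$. The first-order Taylor terms cancel. The contribution is at most $C\sum_{y\in x+\Lambda_r}\vartheta_{xy}^2\le C'\sum_{y\in x+\Lambda_r}(1-\cos\vartheta_{xy})$.

Now take $\theta=\sqrt2\,\gamma\cdot X$ and use $\mathbf E\cos(\sqrt2\,\gamma\cdot a)=e^{-|a|^2}$. ∎

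Define
$$\psi_L(z)=L^2(1-e^{-|z|^2/L^2}).$$
As $L\to\infty$, $\psi_L(z)$ increases to $|z|^2$.

**Corollary 7.** *If $\mu$ is translation invariant, then for all $L\ge1$,*

$$\beta\sum_yK(y)\,E[\psi_L(z_y-z_0)\,u_0\cdot u_y]\le C+2hL^2E[\sigma_0\cdot e_1].\tag{5}$$

*Proof.* In Lemma 6 take $X(z)=1_{\Lambda_N}(z)\,z/L$. Put $\eta_x=|1_{\Lambda_N}(z_x)-1_{\Lambda_N}(x)|$. The tail bound on $\xi_x$ gives $\sum_xE\eta_x=O(N^{d-1})$. Moreover,

$$\big|D_{xy}-1_{\Lambda_N}(x)L^{-2}\psi_L(z_y-z_x)\big|\le\eta_x+\eta_y+|1_{\Lambda_N}(x)-1_{\Lambda_N}(y)|,$$

$$\big|1-e^{-|X(z_x)|^2}-1_{\Lambda_N}(x)\big|\le\eta_x+e^{-|z_x|^2/L^2}.$$

Since $K$ is summable, making these replacements in (4) costs $o(N^d)$ for fixed $L$. The left side of (4) is nonnegative. Multiply by $L^2/|\Lambda_N|$ and let $N\to\infty$. The short-range term is at most $C\sum_{y\in\Lambda_r}E|z_y-z_0|^2$, which is bounded. ∎

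## 5. Proof of Theorem 1

Let $\mu$ be a translation-invariant Gibbs measure with $h=0$. Put

$$M_L=\sum_yK_0(y)\psi_L(y),\qquad p_L(y)=\frac{K_0(y)\psi_L(y)}{M_L} .$$

By monotone convergence, $M_L\to\infty$. The probability distributions $p_L$ therefore tend to zero pointwise. Hence

$$\sum_yp_L(y)\eta(y)\to0\quad\text{for every bounded }\eta\text{ vanishing at infinity}.\tag{6}$$

The function $\psi_L$ is an increasing concave function of $|z|^2$ that vanishes at $0$. So $\psi_L(y+a)/\psi_L(y)$ lies between $1$ and $|y+a|^2/|y|^2$. For $|y|\ge1$ this gives

$$|\psi_L(y+a)-\psi_L(y)|\le\psi_L(y)\,\frac{2|a|+|a|^2}{|y|}.\tag{7}$$

**Step 1: an upper bound on averaged correlations.** Put $G(y)=E[u_0\cdot u_y]$. The contribution of $K_1$ to (5) is bounded uniformly in $L$, because $E|z_y-z_0|^2\le C|y|^2$.

Divide (5) by $M_L$, apply (7) with $a=\xi_y-\xi_0$, and use (6). We obtain

$$\limsup_{L\to\infty}\sum_yp_L(y)G(y)\le0 .\tag{8}$$

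**Step 2: $p_L$ is asymptotically shift invariant.** We claim that, for each unit lattice vector $e$,

$$\sum_y|p_L(y+e)-p_L(y)|\to0 .\tag{9}$$

In case (a), inequality (7) shows that $p_L(y+e)/p_L(y)\to1$ as $|y|\to\infty$, uniformly in $L$. So (9) follows from (6).

In case (b), write $K_0(y)=\sum_jc_j1_{\{|y|\le R_j\}}$ for $y\ne0$, with $c_j\ge0$ and $R_j\ge1$. Let $\psi_L(R)$ denote the value of $\psi_L$ at radius $R$.

Along each lattice line parallel to $e$, the function $\psi_L1_{\{|y|\le R\}}$ has variation at most $4\psi_L(R)$. Only $O(R^{d-1})$ lines contribute. By concavity, $\sum_{|y|\le R}\psi_L(y)\ge cR^d\psi_L(R)$. The sum in (9) is therefore at most

$$\frac C{M_L}\sum_j\frac{c_j}{R_j}\sum_{|y|\le R_j}\psi_L(y)\le C\sum_{y\neq0}\frac{p_L(y)}{|y|},$$

which tends to zero by (6).

**Step 3: conclusion.** By Bochner's theorem, $G(y)=\int e^{ik\cdot y}\rho(dk)$ for a finite positive measure $\rho$ on the torus. The covariance $G-|Eu_0|^2$ is also positive definite, so $\rho(\{0\})\ge|Eu_0|^2$.

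By (9), $(1-e^{ik\cdot e})\sum_yp_L(y)e^{ik\cdot y}\to0$ for every $e$. Thus $\sum_yp_L(y)e^{ik\cdot y}\to0$ for every $k\ne0$. By dominated convergence,
$$\sum_yp_L(y)G(y)\to\rho(\{0\}).$$

Together with (8), this gives $Eu_0=0$. The rotation plane was arbitrary, so $E\sigma_0=0$. The remaining assertions follow from (F2) and (F4). ∎

## 6. Power laws in dimension at least two

### 6.1 A positivity lemma

For a finitely supported function $F$ on $\mathbb Z^d$ with values in a Euclidean space, put

$$\mathcal G_t(F)=\sum_{x,y}e^{-t|x-y|^2}\langle F_x,F_y\rangle .$$

This is a nonnegative quadratic form.

**Lemma 8.** *Let $s>d\ge2$, $\lambda>0$, and $K=\lambda|x|^{-s}+K_1$ with $\sum|x|^2|K_1(x)|<\infty$. There are $c,C>0$ such that, for all such $F$ and all points $z_x=x+\xi_x\in\mathbb R^d$,*

$$\sum_{x,y}K(x-y)|z_x-z_y|^2\langle F_x,F_y\rangle\ge c\int_0^1t^{s/2-2}\mathcal G_t(F)\,dt-C\mathcal N,$$

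*where $\mathcal N=\sum_x(1+|\xi_x|^4)|F_x|^2$.*

*Proof.* It suffices to treat real $F$. Put $a=s/2>1$ and
$$K_*(x)=\int_0^1t^{a-1}e^{-t|x|^2}\,dt.$$

The kernel $K_2=K-\lambda K_*/\Gamma(a)$ satisfies $\sum(1+|x|^2)|K_2(x)|<\infty$. Also $|z_x-z_y|^2\le3(|x-y|^2+|\xi_x|^2+|\xi_y|^2)$. By Young's inequality, $K_2$ contributes $O(\mathcal N)$. So it suffices to prove the bound for $K_*$. Expand

$$|z_x-z_y|^2=|x-y|^2+2(x-y)\cdot(\xi_x-\xi_y)+|\xi_x-\xi_y|^2 .$$

The last term contributes $O(\mathcal N)$, since $K_*$ is summable.

For the first term, integration by parts gives

$$|x|^2K_*(x)=(a-1)\int_0^1t^{a-2}e^{-t|x|^2}dt-e^{-|x|^2}.$$

It therefore contributes $(a-1)\int_0^1t^{a-2}\mathcal G_t(F)\,dt+O(\mathcal N)$.

Put $B^j_y=(\xi_y)_jF_y$. By symmetry, the middle term contributes

$$-4\sum_{j=1}^d\int_0^1t^{a-1}\sum_{x,y}(x-y)_j\,e^{-t|x-y|^2}F_xB^j_y\,dt .\tag{10}$$

Let $k$ be a centred Gaussian vector with covariance $2tI$, so that $\mathbf Ee^{ik\cdot x}=e^{-t|x|^2}$. Write $\widehat F(k)=\sum_xF_xe^{ik\cdot x}$. Differentiating the Gaussian identity and applying Cauchy–Schwarz gives

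$$2t\Big|\sum_{x,y}(x-y)_je^{-t|x-y|^2}F_xB^j_y\Big|=\Big|\mathbf E\big[k_j\widehat F\,\overline{\widehat{B^j}}\big]\Big|\le\mathcal G_t(F)^{1/2}\,\mathbf E\big[k_j^2|\widehat{B^j}|^2\big]^{1/2}.$$

For $t\le1$, the kernel $\mathbf E[k_j^2e^{ik\cdot x}]=(2t-4t^2x_j^2)e^{-t|x|^2}$ has $\ell^1$ norm at most $Ct^{1-d/2}$. Hence $\mathbf E[k_j^2|\widehat{B^j}|^2]\le Ct^{1-d/2}\mathcal N$.

By the arithmetic–geometric mean inequality, the absolute value of (10) is at most

$$\frac{a-1}2\int_0^1t^{a-2}\mathcal G_t(F)\,dt+C\mathcal N\int_0^1t^{a-1-d/2}\,dt .$$

The last integral is finite because $s>d$. ∎

We combine the lemma with an identity. Let $q=\sqrt{2v}\,\gamma$, where $\gamma$ is a standard Gaussian vector and $v$ is independent and uniform on $[0,1]$. For every vector $b$,

$$1-e^{-|b|^2}=|b|^2\int_0^1e^{-v|b|^2}dv=|b|^2\,\mathbf E\cos(q\cdot b).\tag{11}$$

Below we regard $\mathbb C^2$ as the Euclidean space $\mathbb R^4$.

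### 6.2 Proof of Theorem 2

Let $\mu$ be given by (F2), and put $m=m(h)$. We may assume $m>0$. Apply Lemma 8 to

$$F_x=1_{\Lambda_N}(x)\,e^{iq\cdot z_x/L}u_x\in\mathbb C^2 .$$

By (11), for $x,y\in\Lambda_N$,
$$\mathbf E\big[|z_x-z_y|^2\langle F_x,F_y\rangle\big]=\psi_L(z_x-z_y)\,u_x\cdot u_y.$$
Also $E\mathcal N\le C|\Lambda_N|$.

For fixed $q$, stationarity gives $EF_x=1_{\Lambda_N}(x)e^{iq\cdot x/L}b_q$, where
$$b_q=E[e^{iq\cdot\xi_0/L}u_0],\qquad |b_q|\ge m-C|q|/L.$$
Jensen's inequality gives $E\mathcal G_t(F)\ge\mathcal G_t(EF)$. Hence, by Poisson summation,

$$\liminf_{N\to\infty}\frac{E\mathcal G_t(F)}{|\Lambda_N|}\ge|b_q|^2\sum_ye^{-t|y|^2}\cos(q\cdot y/L)\ge|b_q|^2\Big(\frac\pi t\Big)^{d/2}e^{-|q|^2/(4tL^2)}.$$

Take both expectations in Lemma 8, divide by $|\Lambda_N|$, and apply Fatou's lemma. In the nonnegative term keep only $|q|\le1$ and $t\ge L^{-2}$. Together with (5), this yields

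$$(m-C/L)_+^2\,J(L)\le C(1+hmL^2),\qquad J(L)=\int_{L^{-2}}^1t^{(s-d)/2-2}\,dt .$$

Since $J(L)\le L^2$, it follows that $m^2J(L)\le C(1+hmL^2)$. The constants do not depend on $h$.

Choose $L=(hm)^{-1/2}\ge h^{-1/2}\ge\sqrt2$. Then $m^2J(L)\le C$. If $s<d+2$, then $J(L)\ge cL^{d+2-s}$, which gives the first bound. If $s=d+2$, then $J(L)=2\log L\ge\log(1/h)$, which gives the second. ∎

### 6.3 Proof of Theorem 3

By (F1) we may assume that $\mu$ is extremal. For an integer $L\ge1$, use the inverse stereographic projection

$$X(z)=w(z)\,(z,L)\in\mathbb R^3,\qquad w(z)=\frac L{L^2+|z|^2}.$$

It satisfies

$$|X(z)-X(z')|^2=|z-z'|^2w(z)w(z'),\qquad \sum_{x\in\mathbb Z^2}w(x)^2\le C.\tag{12}$$

We also have $w(z_x)\le2(1+|\xi_x|^2)w(x)$.

**Step 1: the right side of (4) is bounded above, uniformly in $L$.** Define $D_{xy}$ from this $X$. By (12) and the moment bounds on $\xi$,

$$ED_{xy}\le C|x-y|^2w(x)w(y).$$

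Hence $\sum_{x-y\in\Lambda_r}ED_{xy}\le C$. Since $\sum_xw(x)w(x+v)\le C_L\log(2+|v|)/(1+|v|^2)$, we also get

$$\sum_{x,y}|K(x-y)|\,ED_{xy}<\infty\quad\text{for each }L.\tag{13}$$

Apply Lemma 8 to
$$F_x=1_{\Lambda_N}(x)\,w(z_x)\,e^{iq\cdot X(z_x)}u_x$$
and discard the nonnegative integral. By (11) and (12), for $x,y\in\Lambda_N$,
$$\mathbf E\big[|z_x-z_y|^2\langle F_x,F_y\rangle\big]=D_{xy}\,u_x\cdot u_y.$$
Take expectations and let $N\to\infty$, using (13). This gives

$$-\sum_{x,y}K(x-y)E[D_{xy}\,u_x\cdot u_y]\le C\sum_xE\big[(1+|\xi_x|^4)w(z_x)^2\big]\le C .$$

**Step 2: truncation.** For $\delta>0$, put $X_\delta=(1-\delta/|X|)_+X$. This function is finitely supported, because $X$ vanishes at infinity.

The map $b\mapsto(1-\delta/|b|)_+b$ is the identity minus the projection onto a ball, so it is 1-Lipschitz. The quantities $D_{xy}$ defined from $X_\delta$ are thus dominated by those defined from $X$, and converge to them as $\delta\to0$.

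By Lemma 6, Step 1 and dominated convergence, we can choose $0<\delta_L\le1/L$ so that $\theta_L=\sqrt2\,\gamma\cdot X_{\delta_L}$ satisfies

$$\sup_L\mathbf E\,S(\theta_L)<\infty .$$

**Step 3: conclusion.** By Fatou's lemma, $\liminf_LS(\theta_L)<\infty$ for almost every $\gamma$.

For each fixed $z$, we have $\theta_L(z)\to\alpha:=\sqrt2\gamma_3$ as $L\to\infty$. So the spin marginal of $P\circ T_{\theta_L}$ converges weakly to $\mu\circ\mathsf R^\alpha$. Therefore
$$\operatorname{Ent}(\mu|\mu\circ\mathsf R^\alpha)<\infty\quad\text{for Lebesgue-almost every }\alpha.$$

Both measures are extremal Gibbs measures, so they coincide for these $\alpha$ by (F1). The set $\{\alpha:\mu\circ\mathsf R^\alpha=\mu\}$ is a subgroup of $\mathbb R$ of full measure, and hence equals $\mathbb R$. The plane was arbitrary, and planar rotations generate $SO(n)$. ∎

## 7. Regularity is needed: proof of Theorem 5

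We construct a ferrimagnet of period 7. The kernel is positive, but its periodic modulation favours the pattern more than its average opposes the net magnetization. In this section constants do not depend on $\beta\ge1$.

### 7.1 Construction

Let $(\epsilon_i)_{i\in\mathbb Z/7\mathbb Z}=(1,1,1,-1,1,-1,-1)$. Then

$$\sum_i\epsilon_i=1,\qquad\sum_i\epsilon_i\epsilon_{i+j}=-1\quad(j\not\equiv0).$$

Put $\mathcal M_j=\{(\epsilon_{i+j}e)_{i=0}^6:e\in S^{n-1}\}$ and $\mathcal M=\bigcup_j\mathcal M_j$.

Let $\chi(x)=\frac12$ if $7\mid x$, and $\chi(x)=1$ otherwise. For $Y,Y'\in(\mathbb R^n)^7$, define

$$Q(Y,Y')=\sum_{i,j}\chi(i-j)\,Y^i\cdot Y'^j,\qquad Q(Y)=Q(Y,Y)=\Big|\sum_iY^i\Big|^2-\frac12|Y|^2 .$$

Let $w,w'\in\mathcal M$ have directions $e,e'$. Then $|\sum_i(w^i-w'^i)|^2=|e-e'|^2\le4$. If they lie in the same $\mathcal M_j$, then $|w-w'|^2=7|e-e'|^2$. Otherwise $|w-w'|^2=14+2e\cdot e'\ge12$. In both cases,

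$$Q(w-w')\le-\tfrac16|w-w'|^2 .\tag{14}$$

On $(S^{n-1})^7$, consider the $O(n)$-invariant polynomial
$$\varphi(Y)=\prod_{j=0}^6\sum_{i=0}^6|\epsilon_{i+j}Y^i-\epsilon_jY^0|^2.$$
It vanishes on $\mathcal M$, and its $j$-th factor is at least $\operatorname{dist}(Y,\mathcal M_j)^2$. The sets $\mathcal M_j$ are at mutual distance at least $\sqrt{12}$, so at most one factor is below $3$. Thus $\varphi(Y)\ge\operatorname{dist}(Y,\mathcal M)^2$.

Given $Y,Y'\in(S^{n-1})^7$, choose nearest points $w,w'\in\mathcal M$ and write $Y-Y'=w-w'+\eta$. Then $|\eta|^2\le2(\varphi(Y)+\varphi(Y'))$. By (14),
$$Q(Y-Y')+\tfrac16|Y-Y'|^2\le C|\eta|\,(|Y-Y'|+|\eta|).$$
Hence, for some $C_1>0$,

$$-Q(Y-Y')\ge\tfrac1{12}|Y-Y'|^2-C_1\big(\varphi(Y)+\varphi(Y')\big).\tag{15}$$

Write $Y_j=(\sigma_{7j},\dots,\sigma_{7j+6})$ and $\zeta=\sum_{j\ge1}j^{-s}$. Define

$$\Phi=(1+C_1\zeta)\varphi(Y_0)-\zeta Q(Y_0),\qquad K(x)=\chi(x)\sum_{j\ne0}|j|^{-s}(7-|x-7j|)_+ .$$

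The last sum is a piecewise linear interpolation. So $K(0)=0$, $K>0$ elsewhere, and

$$K(x)=7^{1+s}\chi(x)|x|^{-s}+O(|x|^{-s-2}).\tag{16}$$

In particular, $K(x)\asymp|x|^{-s}$.

### 7.2 Local order at low temperature

For a translation-invariant measure, put $g(x)=\chi(x)E[\sigma_0\cdot\sigma_x]$. Then

$$EQ(Y_0,Y_j)=\sum_x(7-|x-7j|)_+\,g(x).\tag{17}$$

The energy per site is therefore $\mathrm{en}=E\Phi+\sum_{j\ge1}j^{-s}EQ(Y_0,Y_j)$. By (15),

$$EQ(Y_0,Y_j)-EQ(Y_0)\ge\tfrac1{24}E|Y_0-Y_j|^2-C_1E\varphi(Y_0).\tag{18}$$

Consequently,

$$\mathrm{en}\ge E\varphi(Y_0)+\tfrac1{24}\sum_{j\ge1}j^{-s}E|Y_0-Y_j|^2 .$$

The periodic configuration $(\epsilon_xe_1)_x$ has energy zero. Take independent spins, uniform in small caps around this configuration, and average over its seven shifts. This gives measures with finite $\mathrm{ent}$ and arbitrarily small energy.

Let $\mu_\beta$ be translation-invariant Gibbs measures, with corresponding functions $g_\beta$. By (F3), $\mathrm{en}(\mu_\beta)\to0$ as $\beta\to\infty$. Hence $E\varphi(Y_0)\to0$ and $E|Y_0-Y_j|^2\to0$ for every $j$.

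Since $E[\sigma_0\cdot\sigma_x]=\frac17\sum_{i=0}^6E[\sigma_i\cdot\sigma_{i+x}]$, it follows that

$$EQ(Y_0)\to-\tfrac52,\qquad g_\beta(x)\to g_*(x):=\begin{cases}1/2,&7\mid x,\\-1/7,&\text{otherwise.}\end{cases}\tag{19}$$

Let $\bar Y=\lim_NN^{-1}\sum_{j=1}^NY_j$, which exists by the ergodic theorem. By (17), $g_\beta$ has Cesàro mean $\bar g_\beta=EQ(\bar Y)/49$. The Cesàro mean of $g_*$ is $\bar g_*=-5/98$. We shall prove

$$\limsup_{\beta\to\infty}\bar g_\beta\le\bar g_* .\tag{20}$$

### 7.3 Comparison with a periodized measure

Write $\mu=\mu_\beta$ and $g=g_\beta$. Let $R$ be a positive multiple of 7, and put $B=\{1,\dots,R\}$ and $\ell=\lceil\sqrt R\rceil$.

Let $Z(\sigma_B)$ record the coordinatewise integer parts of

$$\frac1\ell\sum_{\substack{1\le y\le j\ell\\ y\equiv i\ (\mathrm{mod}\ 7)}}\sigma_y,\qquad 0\le i\le6,\quad 0\le j\le R/\ell .$$

Each coordinate changes by at most one when $j$ increases by one. So $Z$ takes at most $e^{C\sqrt R}$ values. If $Z(\sigma)=Z(\sigma')$, then

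$$\Big|\sum_{y=1}^t\chi(y-x)(\sigma_y-\sigma'_y)\Big|\le C\sqrt R\qquad(x,t\in B).\tag{21}$$

For each value $z$ of positive probability, concatenate independent blocks with law $\mu_B(\cdot|Z=z)$ and average over the $R$ shifts. Call the resulting measure $\mu^z$. Convexity and the chain rule for relative entropy give

$$R\sum_z\mu(Z=z)\,\mathrm{ent}(\mu^z)\le\operatorname{Ent}(\mu_B|\nu^B)+C\sqrt R\le R\,\mathrm{ent}(\mu)+C\sqrt R .$$

Compare $\mu$ with each $\mu^z$ in (F3), and average over $z$. Energy terms inside a block cancel, and only six $\Phi$-terms per block cross a boundary. In the pair terms that cross a boundary, the error term of (16) contributes $O(1)$ per block.

With $W(v)=\sum_{j\ge1}(v+jR)^{-s}$, we obtain

$$\sum_{v\ge1}v^{-s}\min(v,R)\,g(v)\le\sum_{x,y\in B}W(y-x)\chi(y-x)E[\sigma_x\cdot\sigma'_y]+C\sqrt R .$$

Here $\sigma,\sigma'$ both have law $\mu_B$, share the same value of $Z$, and are independent given that value.

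The function $W$ is positive and decreasing on $v>-R$. By Abel summation and (21), replacing $\sigma'$ by $\sigma$ costs at most
$$C\sqrt R\sum_{x\in B}W(1-x)=C\zeta\sqrt R.$$
The terms with $x=y$ total $O(R^{1-s})$. Dividing by $R^{2-s}$ therefore gives

$$\frac1R\sum_{v\ge1}(\rho_1-\rho_2)(v/R)\,g(v)\le CR^{s-3/2},\tag{22}$$

where, for $t>0$,

$$\rho_1(t)=t^{-s}\min(t,1),\qquad\rho_2(t)=\begin{cases}(1-t)\sum_{j\ge1}\big[(j+t)^{-s}+(j-t)^{-s}\big],&t<1,\\0,&t\ge1.\end{cases}$$

Extend $g$ to $t>0$ by $g(t)=g(\lceil t\rceil)$, and extend $g_*$ in the same way. Let $\delta(t)$ be the distance from $t$ to $\{0,1\}$. On $(0,2)\setminus\{1\}$ we have $|\rho_i|\le C\delta^{1-s}$ and $|\rho_i'|\le C\delta^{-s}$. For $t\geq1$ we have $\rho_1-\rho_2=t^{-s}$.

It follows that, for $R'\in[R,R+7]$, the functions $R^{-1}\rho_i(\lceil t\rceil/R)$ and $R'^{-1}\rho_i(t/R')$ differ by $O(R^{s-2})$ in $L^1(0,\infty)$. To see this, use the size bound when $t/R$ is within $C/R$ of $\{0,1\}$, and the derivative bound elsewhere.

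Since $|g|\le1$, (22) now gives, for all real $R\ge7$,

$$\int_0^\infty(\rho_1-\rho_2)(t)\,g(Rt)\,dt\le CR^{s-3/2}.\tag{23}$$

### 7.4 Summing over scales

Both $\rho_1$ and $\rho_2$ have total mass $\int_0^1\int_1^\infty(b-a)^{-s}\,db\,da$. For $\rho_1$, substitute $t=b-a$. For $\rho_2$, substitute $t=|\{b\}-a|$, where $\{b\}$ is the fractional part.

Let $T_1,T_2$ be independent random variables with densities proportional to $\rho_1,\rho_2$. Their logarithms are integrable, and $T_2<1$. Since $s<3/2$,

$$\int_0^\infty\rho_1(t)\log t\,dt=(s-1)^{-2}-(2-s)^{-2}>0 .$$

Thus $\kappa:=\mathbf E\log(T_1/T_2)>0$. Define

$$A_g(R)=\mathbf E\int_{RT_2}^{RT_1}g(t)\,\frac{dt}t .$$

If $g$ is bounded and has Cesàro mean $\bar g$, integration by parts and dominated convergence give $A_g(R)\to\kappa\bar g$ as $R\to\infty$.

By (23), for $R_1>R_0\ge7$,

$$A_{g_\beta}(R_1)-A_{g_\beta}(R_0)=\int_{R_0}^{R_1}\mathbf E\big[g_\beta(RT_1)-g_\beta(RT_2)\big]\frac{dR}R\le CR_0^{s-3/2}.$$

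Letting $R_1\to\infty$ gives
$$\kappa\bar g_\beta\le A_{g_\beta}(R_0)+CR_0^{s-3/2}.$$
By (19) and dominated convergence, $A_{g_\beta}(R_0)\to A_{g_*}(R_0)$ as $\beta\to\infty$. Letting $R_0\to\infty$ afterwards proves (20).

Finally, average (18) over $j$. The ergodic theorem gives

$$\tfrac1{12}E|Y_0-\bar Y|^2\le49\bar g_\beta-EQ(Y_0)+C_1E\varphi(Y_0).$$

By (19) and (20), the right side has nonpositive limit superior. Hence $\operatorname{dist}(\bar Y,\mathcal M)\to0$ in probability as $\beta\to\infty$.

The limiting block average of the spins is $\frac17\sum_i\bar Y^i$, so its length tends to $1/7$ in probability. By (F4), $m_\star>0$ for all large $\beta$. ∎
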